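# The optimal lower bound for the bending energy under curvature concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupferman, Maor and Padilla-Garza bounded the bending energy of a surface from below by the $L^1$ and $H^{-1}$ norms of its Gaussian curvature. We find the exact minimum of the energy for all values of these norms in the range where their bound is nontrivial. Our inequality holds for all extendable $H^2$ immersions, which answers a question of theirs. We also replace the total absolute curvature by the larger of its positive and negative parts, and we obtain the sharp form of the Müller–Šverák–Hélein estimate for the conformal factor. Finally, for negatively curved discs with controlled boundary curvature, we improve the leading coefficient at every total curvature below $4\pi$. The gain tends to the optimal factor $3$ as the total curvature tends to zero.

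## 1. Introduction

### Setting

We use the setting of [5]. Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain with outer boundary $\Gamma_0$ and inner boundaries $\Gamma_1,\dots,\Gamma_I$, where $I\ge0$. An *$H^2$ immersion* is a map $f\in H^2(\Omega;\mathbb R^3)$ whose induced metric $g$ is bounded and has bounded inverse. We write $N$ for its unit normal and $dS$ for its area element. The Gaussian curvature is given by $K\,dS=N\cdot(\partial_1N\times\partial_2N)\,dx$.

Surround the $i$-th hole by a smooth counterclockwise Jordan curve $\gamma_i$. We take a generic leaf of a foliated collar, so that $df|_{\gamma_i}\in H^1$. If $\Omega_i$ is the annulus between $\Gamma_i$ and $\gamma_i$, the curvature in the hole is
$$K_i=2\pi-\int_{\gamma_i}\kappa_g\,ds-\int_{\Omega_i}K\,dS .$$
The immersion is *extendable* if its Darboux frame along each $\gamma_i$ is non-contractible in $SO(3)$. This is automatic when $I=0$.

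Let $\mathbf K=K\,dS+\sum_iK_i\delta_i$, a signed measure on $\Omega\sqcup\{1,\dots,I\}$. Let $V$ be the space of $H^1$ functions that vanish on $\Gamma_0$ and are constant on each $\Gamma_i$. For $\varphi\in V$ put $\varphi(i)=\varphi|_{\Gamma_i}$. Define
$$E=\int_\Omega|dN|_g^2\,dS,\qquad a=\sum_i|K_i|,\qquad A=a+\int_\Omega|K|\,dS,\qquad D=\sup_{0\neq\varphi\in V\cap L^\infty}\frac{(\int\varphi\,d\mathbf K)^2}{\int|d\varphi|_g^2\,dS}.$$
In the notation of [5], $A=\|K\|_{L^1_{MC}}$ and $D=\|K\|^2_{H^{-1}_{MC}}$. We assume $A>0$ throughout, and write $A^\pm$ for the masses of the positive and negative parts of $\mathbf K$.

We show in Section 2 that $D$ is always finite. Hence there is a unique *potential* $u\in V$ with
$$\int\langle du,d\varphi\rangle_g\,dS=\int\varphi\,d\mathbf K\qquad(\varphi\in V\cap L^\infty),\tag{1}$$
and $D=\int|du|_g^2\,dS$. Put $U^\pm=\|u^\pm\|_{L^\infty}$ and $U=U^++U^-=\operatorname{osc}u$.

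### Previous results

The elementary bound is $E\ge2(A-a)$. Building on Olbermann [9], Kupferman, Maor and Padilla-Garza [5, Theorem 1.7] proved
$$E\ \ge\ \frac{4\pi-A}{A}\,D\tag{2}$$
for extendable $H^2$ immersions with either $f\in C^1$ or $g\in W^{2,p}$, $p>1$. They left open whether a continuous metric suffices. To my knowledge, (2) is the best bound of this type. Their later paper [6] concerns sheets of finite thickness.

For discs with $E\le8\pi-\delta$, bounds on $U$ and $D$ with non-sharp constants depending on $\delta$ come from the work of Müller–Šverák [8], Hélein [3] and Schätzle [11]. Plotnikov and Toland [10] proved $D\le C(4\pi-A)^{-2}E$ for $H^1$ maps from the disc to $\mathbb S^2$ with $A<4\pi$. For maps into the plane, the sharp constants in Wente's inequalities are due to Baraket [1], Topping [14] and Ge [2].

### New results

**Theorem 1 (the optimal bound).**

(a) *Let $f$ be any extendable $H^2$ immersion with $A<4\pi$. For all $\mu,\sigma\ge0$ with $\mu A+\sigma\le4\pi-A$,*
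$$E\ \ge\ \mu D+\sigma U+2\int_a^A\sqrt{1-\frac{\mu m+\sigma}{4\pi-m}}\;dm .\tag{3}$$

(b) *Let $0\le a\le A<4\pi$, $A>0$ and $D>0$. The minimum of $E$ over all domains and all extendable $H^2$ immersions with these values of $a,A,D$ is*
$$\mathcal F(a,A,D)=\max_{0\le\mu\le(4\pi-A)/A}\left\{\mu D+2\int_a^A\sqrt{1-\frac{\mu m}{4\pi-m}}\;dm\right\}.$$
*It is attained by a $C^2$ disc if $a=0$, and by a $C^2$ annulus if $a>0$.*

The choice $\mu=\sigma=0$ gives the elementary bound. For $\sigma=0$ and $\mu=(4\pi-A)/A$, the integrand is at least $\sqrt{1-m/A}$. Therefore
$$E\ \ge\ \frac{4\pi-A}{A}\,D+\frac43\,\frac{(A-a)^{3/2}}{A^{1/2}} .$$
So (2) needs no additional regularity, and it is strict unless $K=0$ almost everywhere.

**Theorem 2 (separating the signs).** *Every extendable $H^2$ immersion satisfies*
$$E\ \ge\ (4\pi-A^+)_+\,U^++(4\pi-A^-)_+\,U^- ,$$
*with the convention $0\cdot\infty=0$. Consequently,*
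$$E\ \ge\ \frac{4\pi-A_*}{A_*}\,D,\qquad A_*=\max(A^+,A^-).$$

When $A^+=A^-$, the coefficient is $(8\pi-A)/A$. This is more than twice the coefficient in (2), and it stays positive for $A<8\pi$.

**Theorem 3 (sharp bounds by the energy alone).** *Let $\Omega$ be simply connected and let $f$ be an $H^2$ immersion.*

(a) *If $E<8\pi$, then*
$$\operatorname{osc}u\ \le\ \log\frac{8\pi+E}{8\pi-E}.$$
*Equality is attained for every $E\in(0,8\pi)$.*

(b) *For $0<k<1$ put*
$$D_k=4\pi k\big((1+k^2)\operatorname{artanh}k-k\big),\qquad E_k=4\pi\Big(1+k^2-\frac{(1-k^2)^2}{k}\operatorname{artanh}k\Big).$$
*Then $D_k$ increases from $0$ to $\infty$, and $D\ge D_k$ implies $E\ge E_k$. Each pair $(D_k,E_k)$ is attained.*

As $E\to0$, these bounds become $U\le(1+o(1))E/4\pi$ and $D\le(1+o(1))3E^2/64\pi$. These are the constants of [1, 14] and [2].

The extremals in Theorem 1 have nonnegative curvature. Concentrating negative curvature is more expensive. For conical shapes this is known in the physics literature [13]. We prove it for general discs. For immersions into $\mathbb R^d$, $E$ denotes the squared $L^2$ norm of the second fundamental form. Put
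$$\Sigma(\alpha)=\frac{(4\pi+\alpha)(2\pi-\alpha)(6\pi+\alpha)}{(2\pi+\alpha)^2},\qquad \Sigma_3(\alpha)=\max\Big\{\Sigma(\alpha),\ \frac{11}{10}(4\pi-\alpha)\Big\},$$
and $\Sigma_d=\Sigma$ for $d\ge4$.

**Theorem 4 (negative curvature).** *Let $f$ be a smooth immersion of the closed disc into $\mathbb R^d$, $d\ge3$, with $A^-\le\alpha$, where $0<\alpha<4\pi$. Let $\Lambda=A+\int_{\partial}|\kappa_g|\,ds$. Then, with an absolute constant $C$,*
$$E\ \ge\ \Sigma_d(\alpha)\,U^--C\Lambda .\tag{4}$$
*If $K\le0$, then*
$$E\ \ge\ \frac{\Sigma_d(\alpha)}{\alpha}\,D-C\Lambda .\tag{5}$$
*For $d\ge4$ and $\alpha<2\pi$, the number $\Sigma_d(\alpha)$ in (5) cannot be increased, even if $C$ may depend on $\alpha$. For $d=3$, both $\Sigma_3(\alpha)$ and the best number in this sense tend to $12\pi$ as $\alpha\to0$.*

The corresponding number in (2) is $4\pi-\alpha$. I do not determine the best number in (5) for $d=3$ and fixed $\alpha$.

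As in [5, 9, 14], we apply an isoperimetric inequality on the level sets of a potential. For Theorems 1–3 the new points are to keep the derivative of $N$ across the level sets, with an optimal weight, and to use a metric-free inequality that survives $H^1$ limits. Theorem 4 also uses the compatibility equations of the immersion.

## 2. Frames and loops

For a frame $R=(e_1,e_2,N)$ with values in $SO(3)$, let $\omega=e_1\cdot de_2$. If $R$ is smooth on a planar domain, then $d\omega=N\cdot(\partial_1N\times\partial_2N)\,dx$.

A smooth path of frames lifts to a path $(\psi,\psi^\perp)$ in $SU(2)$, written by columns. With the standard covering map,
$$\psi'=\tfrac i2\,\omega\,\psi+\tfrac12\,q\,\psi^\perp,\qquad q=N'\cdot e_1+i\,N'\cdot e_2 ,\tag{6}$$
where $\omega$ stands for $e_1\cdot e_2'$. The lift of a loop is periodic if the loop is contractible, and antiperiodic otherwise.

Let $\Phi$ be the $4\pi$-periodic function with $\Phi(m)=m(4\pi-m)$ on $[0,4\pi]$. The function $\sqrt\Phi$ is a concave increasing function of $\operatorname{dist}(m,4\pi\mathbb Z)$ and vanishes at $0$. It is therefore even and subadditive.

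The next lemma is the periodic form of [5, Theorem 1.8]. It is also a case of the isoholonomic inequality; see [4, 7]. We include a short proof.

**Lemma 5.** *If $R$ is a smooth contractible loop in $SO(3)$, the length $L$ of the curve $N$ satisfies $L^2\ge\Phi(\oint\omega)$.*

*Proof.* Parametrize the loop by $[0,2\pi]$. Put $x=\frac1{4\pi}\oint\omega$ and $\chi(s)=\exp(-\frac i2\int_0^s\omega)\,\psi(s)$. By (6), $\chi'$ is Hermitian-orthogonal to $\chi$, the length of $\chi$ is $L/2$, and $\chi(2\pi)=e^{-2\pi ix}\chi(0)$.

These properties persist if we reparametrize $\chi$ as a Lipschitz curve of constant speed $L/4\pi$. Expanding $\chi=\sum_{n\in\mathbb Z}c_ne^{i(n-x)s}$ then gives
$$\sum|c_n|^2=1,\qquad\sum(n-x)|c_n|^2=0,\qquad\sum(n-x)^2|c_n|^2=\frac{L^2}{16\pi^2}.$$
With $k=\lfloor x\rfloor$, it follows that
$$0\le\sum(n-k)(n-k-1)|c_n|^2=\frac{L^2}{16\pi^2}-(x-k)(k+1-x)=\frac{L^2-\Phi(4\pi x)}{16\pi^2}.\qquad\square$$

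Now let $f$ be an $H^2$ immersion, and let $e_1,e_2$ be the Gram–Schmidt orthonormalization of $\partial_1f,\partial_2f$. Since $df$ takes values in a compact set of rank-two matrices, $R=(e_1,e_2,N)$ belongs to $H^1(\Omega;SO(3))$. We approximate this frame, without requiring the approximations to come from immersions.

A smooth frame $R_j$ on $\overline\Omega$ defines a measure $\mathbf K_j$. It equals $d\omega_j$ on $\Omega$ and has mass $\oint_{\gamma_i}\omega_j-\int_{\Omega_i}d\omega_j$ at $i$.

**Lemma 6.** *There are $R_j\in C^\infty(\overline\Omega;SO(3))$ such that $R_j\to R$ in $H^1$, $\omega_j\to\omega$ in $L^2$, and $\mathbf K_j\to\mathbf K$ in total variation. If $f$ is extendable, each $R_j$ can be taken contractible on every loop in $\Omega$.*

*Proof.* We use the argument of Schoen and Uhlenbeck [12]. Extend $R$ to a matrix-valued $H^1$ function on $\mathbb R^2$, and let $R^r$ be its mollification at scale $r$. For $x\in\overline\Omega$ and small $r$ we have $|B_r(x)\cap\Omega|\ge cr^2$. The Poincaré inequality therefore gives
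$$\operatorname{dist}(R^r(x),SO(3))^2\le C\int_{B_r(x)}|\nabla R|^2\,dx,$$
which tends to zero uniformly in $x$. Nearest-point projection yields smooth frames $R_j\to R$ in $H^1$.

Along a subsequence, the convergence also holds almost everywhere and in $H^1(\gamma_i)$ for generic $\gamma_i$. Hence $\omega_j\to\omega$ in $L^2$, $d\omega_j\to K\,dS$ in $L^1$, and $\oint_{\gamma_i}\omega_j\to\oint_{\gamma_i}\omega$.

Write the unit tangent of $f\circ\gamma_i$ as $\cos\vartheta\,e_1+\sin\vartheta\,e_2$. In the frame $e_1,e_2$, the matrix of $df$ is triangular with positive diagonal. Such matrices form a convex set, so $\vartheta$ increases by $2\pi$ along $\gamma_i$. Since $\kappa_g\,ds=d\vartheta-\omega$, we obtain
$$K_i=\oint_{\gamma_i}\omega-\int_{\Omega_i}K\,dS .$$
Thus $\mathbf K_j\to\mathbf K$.

The Darboux frame differs from $R|_{\gamma_i}$ by one full turn. So $f$ is extendable exactly when every $R|_{\gamma_i}$ is contractible. This property passes to $R_j$ for large $j$, by uniform convergence on $\gamma_i$. Since the $\gamma_i$ generate the first homology of $\Omega$ and $\pi_1(SO(3))=\mathbb Z/2$, the last assertion follows. $\square$

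For $\varphi\in V\cap L^\infty$, integration by parts gives $\int\varphi\,d\mathbf K_j=\int\omega_j\wedge d\varphi$. In the limit,
$$\int\varphi\,d\mathbf K=\int\omega\wedge d\varphi .$$
Since $\omega\in L^2$, this proves $D<\infty$.

## 3. The level-set inequality

Define the flux of $u$ at level $s$ by
$$m(s)=\mathbf K(\{u>s\})\quad(s>0),\qquad m(s)=-\mathbf K(\{u<s\})\quad(s<0).$$
The following proposition has no restriction on the total curvature.

**Proposition 7.** *Let $f$ be an extendable $H^2$ immersion. Then $m>0$ almost everywhere on $(-U^-,U^+)$, and $D=\int_{-U^-}^{U^+}m\,ds$. For every Borel function $\lambda:\mathbb R\to[0,1]$,*
$$E\ \ge\ 2\int_\Omega\lambda(u)|K|\,dS+\int_{-U^-}^{U^+}\big(1-\lambda(s)^2\big)\frac{\Phi(m(s))}{m(s)}\,ds.\tag{7}$$

*Proof.* **Step 1: the flux.** Given $\eta\in C_c(\mathbb R)$, test (1) with $H(u)$, where $H(t)=\int_0^t\eta$. Fubini's theorem gives
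$$\int_\Omega\eta(u)|du|_g^2\,dS=\int_{\mathbb R}\eta(s)\,m(s)\,ds.\tag{8}$$
Thus $m\,ds$ is the push-forward of $|du|_g^2\,dS$ under $u$. It follows that $m\ge0$ almost everywhere, that the formula for $D$ holds, and that (8) extends to bounded Borel $\eta$.

Suppose $m=0$ on a set $Z\subset(0,b)$ of positive measure, where $b<U^+$. Choose $\eta_k\in C_c(0,b)$ with $0\le\eta_k\le1$ and $\eta_k\to1_Z$ almost everywhere. Their primitives satisfy
$$\int|dH_k(u)|_g^2\,dS=\int\eta_k^2\,m\,ds\to0 .$$
By the Poincaré inequality in $V$, $H_k(u)\to0$ in $L^2$. But $H_k(u)\to|Z|$ on $\{u>b\}$, a set of positive measure. This is a contradiction. Negative levels are treated in the same way.

**Step 2: a metric-free inequality.** Write $|du\wedge dN|=|\partial_1u\,\partial_2N-\partial_2u\,\partial_1N|\,dx$. We claim that, for all Borel $\eta\ge0$,
$$\int_\Omega\eta(u)\,|du\wedge dN|\ \ge\ \int_{\mathbb R}\eta(s)\sqrt{\Phi(m(s))}\,ds.\tag{9}$$
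This is an inequality between Radon measures on $\mathbb R$, so we may assume $\eta\in C_c(\mathbb R)$.

Take $R_j$ from Lemma 6. Take smooth $u_j\in V$, locally constant near $\partial\Omega$ and with the same boundary values as $u$, such that $u_j\to u$ in $H^1$ and almost everywhere. They exist because $u$ differs from one such function by an element of $H^1_0$. Define $m_j$ from $u_j$ and $\mathbf K_j$ in the same way as $m$.

For almost every $s$, the set $\{u_j=s\}$ is a finite union of smooth Jordan curves in $\Omega$. By Stokes' theorem, $m_j(s)$ is a signed sum of the integrals of $\omega_j$ over these curves. By Lemma 5 and the subadditivity of $\sqrt\Phi$, the total length of $N_j$ along them is at least $\sqrt{\Phi(m_j(s))}$. The coarea formula gives (9) for $(u_j,N_j,m_j)$.

Now $du_j\wedge dN_j\to du\wedge dN$ in $L^1$. Also $m_j(s)\to m(s)$ whenever $s\ne0$ and $\{u=s\}\cap\Omega$ is a null set, which excludes only countably many $s$. Dominated convergence proves (9).

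**Step 3: a pointwise inequality.** At almost every point, choose a $g$-orthonormal basis $\tau,\nu$ with $du(\tau)=0$. Put $X=|dN(\tau)|$ and $Y=|dN(\nu)|$. Then $|K|\le XY$ and $|du\wedge dN|=X|du|_g\,dS$. For $\lambda\in[0,1]$ and $\beta\ge0$,
$$X^2+Y^2\ \ge\ 2\lambda XY+(1-\lambda^2)X^2\ \ge\ 2\lambda|K|+(1-\lambda^2)\big(2\beta X|du|_g-\beta^2|du|_g^2\big).$$
Take $\lambda=\lambda(u)$ and $\beta=\beta(u)$, with $\beta$ bounded and Borel, and integrate. By (8) and (9),
$$E\ge2\int_\Omega\lambda(u)|K|\,dS+\int(1-\lambda^2)\big(2\beta\sqrt{\Phi(m)}-\beta^2m\big)\,ds .$$
Choose $\beta=\min\{k,\sqrt{\Phi(m)}/m\}$ where $m>0$, and $\beta=0$ elsewhere. Letting $k\to\infty$ gives (7) by monotone convergence. $\square$

**Proof of Theorem 2.** We have $m(s)\le A^+$ for $s>0$ and $m(s)\le A^-$ for $s<0$. Also $\Phi(m)/m\ge(4\pi-m)_+$ for $m>0$. So (7) with $\lambda=0$ gives the first inequality. The second is trivial if $A_*\ge4\pi$. Otherwise it follows from the first, because $D=\int m\,ds\le A_*U$. $\square$

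**Proof of Theorem 1(a).** The function
$$\ell(m)=\sqrt{1-\frac{\mu m+\sigma}{4\pi-m}}\tag{10}$$
is nonincreasing on $[0,A]$ and takes values in $[0,1]$. Let $M(t)=|\mathbf K|(\{|u|>t\})$, and apply (7) with $\lambda(s)=\ell(M(|s|))$. Since $m(s)\le M(|s|)\le A$,
$$(1-\lambda^2)\frac{\Phi(m)}m\ \ge\ \big(1-\ell(m)^2\big)(4\pi-m)=\mu m+\sigma .$$
Hence the second term of (7) is at least $\mu D+\sigma U$.

For the first term, fix $0<y<A$. Since $M$ is nonincreasing and right-continuous, $\{t\geq 0:M(t)>y\}=[0,t_y)$ for some finite $t_y\ge0$. Moreover $|\mathbf K|(\{|u|\ge t_y\})\ge y$. Therefore
$$\int_{\Omega\cap\{M(|u|)>y\}}|K|\,dS\ \le\ \min\{A-a,\,A-y\}=\big|\{m\in(a,A):m>y\}\big| .$$
Both $|K|\,dS$ and Lebesgue measure on $(a,A)$ have mass $A-a$, and $\ell$ is nonincreasing. The layer-cake formula now gives
$$\int_\Omega\ell(M(|u|))\,|K|\,dS\ge\int_a^A\ell(m)\,dm .\qquad\square$$

**Remark (non-extendable immersions).** Let $n_i$ be any even integer if the Darboux frame along $\gamma_i$ is non-contractible, and any odd integer otherwise. Pick $z_i$ inside the $i$-th hole, and rotate $e_1,e_2$ by the angle $-\sum_in_i\arg(z-z_i)$. The new frame is contractible on each $\gamma_i$, and its hole masses are $K_i+2\pi n_i$. So Theorems 1(a) and 2 hold for every $H^2$ immersion, with $K_i$ replaced by $K_i+2\pi n_i$.

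## 4. Extremal surfaces

### Surfaces of revolution

Let $\vartheta(t)\in(0,\pi)$ be nondecreasing, and set
$$f(e^{t+i\theta})=\big(r(t)e^{i\theta},\,x_3(t)\big),\qquad\dot r=r\cos\vartheta,\quad\dot x_3=r\sin\vartheta,\quad r>0 .$$
The metric is $r^2(dt^2+d\theta^2)$, and the principal curvatures are $\dot\vartheta/r$ and $\sin\vartheta/r$. The Darboux frame along a parallel makes one full rotation about the axis, so $f$ is extendable.

The curvature enclosed by a parallel, including that in the hole, is $m=2\pi(1-\cos\vartheta)$. The potential is radial, with $\dot u=-m/2\pi$. Thus
$$E=2\pi\int(\dot\vartheta^2+\sin^2\vartheta)\,dt,\qquad D=\frac1{2\pi}\int m^2\,dt,\qquad U=\frac1{2\pi}\int m\,dt .$$

Fix admissible $\mu,\sigma$, and let $\ell$ be as in (10). Solve
$$\dot\vartheta=\ell(m)\sin\vartheta,\qquad\text{equivalently}\qquad\dot m=\frac{\ell(m)\,m(4\pi-m)}{2\pi},\tag{11}$$
with $m$ increasing from $a$ to $A$. The value $A$ is reached at a finite time, since $\ell$ vanishes there at most like a square root. If $\ell(A)=0$, we may continue the solution by $m\equiv A$ for any length of time. This attaches a conical collar (cylindrical if $A=2\pi$), and $f$ is $C^2$ across the junction.

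If $a>0$, the domain is an annulus. If $a=0$, then $t$ starts at $-\infty$ and we add the point $z=0$. There $r/|z|$ has a positive limit, $\vartheta=O(|z|^{\ell(0)})$ and $|\nabla^2f|=O(|z|^{\ell(0)-1})$. Since $\ell(0)>0$, we obtain an $H^2$ immersion of a disc. If also $\sigma=0$, the right side of the equation for $\vartheta$ is odd and analytic in $\vartheta$, with derivative $1$ at $0$. Then $\vartheta$ and $r$ are odd analytic functions of $|z|$, and $x_3$ is even. So in this case $f$ is smooth at $0$.

In all cases, (11) and the identity $4\pi^2\sin^2\vartheta=m(4\pi-m)$ give
$$E=2\pi\int\big(2\ell\,\dot\vartheta\sin\vartheta+(1-\ell^2)\sin^2\vartheta\big)\,dt=2\int_a^A\ell\,dm+\mu D+\sigma U .$$
So equality holds in (3). Without a collar,
$$D=\int_a^A\frac{m\,dm}{(4\pi-m)\,\ell(m)},\qquad U=\int_a^A\frac{dm}{(4\pi-m)\,\ell(m)} .\tag{12}$$

### Proof of Theorem 1(b)

Part (a) gives $E\ge\mathcal F$. It suffices to realize each $D>0$ by a surface with equality in (3) for $\sigma=0$ and some $\mu$.

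Let $\mu_A=(4\pi-A)/A$, and let $D(\mu)$ be the first integral in (12). It is finite and continuous on $[0,\mu_A]$. So the surfaces above realize every value in $[D(0),D(\mu_A)]$. Adding a collar when $\mu=\mu_A$ realizes every larger value. If $a=A$, the collar alone realizes every $D>0$.

It remains to treat $a<A$ and $0<D<D(0)$. On the unit sphere use coordinates $(m,\theta)$, where $m\in[0,4\pi]$ is the area of the polar cap bounded by the parallel. Let $h(\theta)\in(a,4\pi)$ be smooth and periodic with mean $A$. Consider the domain $\{a<m<h(\theta)\}$, with the pole included if $a=0$.

This domain has the prescribed $a$ and $A$, and $E=2(A-a)$. This is equality in (3) with $\mu=\sigma=0$. Its value of $D$ is the supremum of $(\int_{\mathbb S^2}\varphi)^2$ over those $\varphi\in H^1(\mathbb S^2)$ with $\|d\varphi\|_{L^2}\le1$ that are constant on $\{m<a\}$ and vanish on $\{m>h\}$.

The admissible $h$ form a convex set, and $h\equiv A$ gives $D(0)$. Pulling back to a fixed domain shows that $D$ is continuous along segments in this set. So it suffices to make $D$ arbitrarily small.

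Choose a smooth periodic $h_*$ with mean $A$, minimum $a$ and maximum below $4\pi$. Set
$$h_k(\theta)=A+(1-1/k)\big(h_*(k\theta)-A\big).$$
Let $\varphi_k$ be any competitors for $h_k$. They vanish on a fixed cap, so they are bounded in $H^1(\mathbb S^2)$. On almost every parallel with $m>a+(A-a)/k$, the function $\varphi_k$ vanishes on $k$ equally spaced arcs. By the one-dimensional Poincaré inequality, its $L^2$ norm over that region is $O(1/k)$.

Every weak limit of $\varphi_k$ therefore vanishes on $\{m>a\}$ and is constant on $\{m<a\}$. Being in $H^1$, it is zero. Hence $\int\varphi_k\to0$, and $D\to0$. $\square$

**Remark.** The restriction $A<4\pi$ is natural. By (12), spherical caps have $D\to\infty$ as their area tends to $4\pi$. Attaching a long strip immersed in the sphere can only increase $D$. So for each $A\ge4\pi$ there are discs with $E=2A$ and arbitrarily large $D$.

### Proof of Theorem 3

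Here $a=0$. If $A\ge4\pi$, then $E\ge8\pi>E_k$, and there is nothing to prove. Otherwise write $A=4\pi x^2$ with $0<x<1$. Direct integration gives
$$\int_0^A\sqrt{\frac{A-m}{4\pi-m}}\,dm=4\pi\big(x-(1-x^2)\operatorname{artanh}x\big),\qquad\int_0^A\frac{dm}{\sqrt{(A-m)(4\pi-m)}}=2\operatorname{artanh}x .$$

(a) With $\mu=0$ and $\sigma=4\pi-A$, inequality (3) reads
$$E\ge8\pi x+4\pi(1-x^2)\,(U-2\operatorname{artanh}x).$$
The right side is the tangent line, at $U=2\operatorname{artanh}x$, of the function $8\pi\tanh(U/2)$, which is concave on $[0,\infty)$. Hence $E\ge8\pi\tanh(U/2)$, which is the claim. By (12), the corresponding surface of revolution without collar has $U=2\operatorname{artanh}x$ and $E=8\pi x$.

(b) The Taylor coefficients of $D_k$ are nonnegative, and $D_k$ increases from $0$ to $\infty$. Suppose $D\ge D_k$. With $\sigma=0$ and $\mu=\mu_A$, inequality (3) gives
$$E\ge G(x):=\frac{1-x^2}{x^2}D_k+8\pi-8\pi\,\frac{1-x^2}{x}\operatorname{artanh}x .$$
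We have $G'(x)=2x^{-3}(D_x-D_k)$, so $G(x)\ge G(k)=E_k$. For $x=k$, the corresponding surface without collar has $D=D_k$ by (12), and hence $E=E_k$. $\square$

## 5. Negative curvature: proof of Theorem 4

If $K\le0$, then $D=\int uK\,dS\le\alpha U^-$. So (5) follows from (4), both being trivial when $\Sigma_d(\alpha)\le0$. We prove (4), assuming $U^->0$. In Sections 5.1–5.3, $C$ denotes absolute constants. Note that $\Lambda\ge2\pi$ by Gauss–Bonnet.

### 5.1. Cylindrical coordinates

Parametrize $f$ conformally on the closed unit disc so that $u$ attains its minimum at $0$. With $z=e^{t+i\theta}$ and $t\le0$, write $g=e^{2\phi}(dt^2+d\theta^2)$. Then $-\Delta\phi=Ke^{2\phi}$, and $\phi_t\,d\theta=\kappa_g\,ds$ at $t=0$.

A bar denotes the mean over $\theta$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(d\theta/2\pi)$. Put
$$c(t)=\overline{\phi_t}=1-\frac1{2\pi}\int_{|z|<e^t}K\,dS,\qquad\epsilon(t)=\overline{|\nabla(\phi-\bar\phi)|},\qquad c_*=1+\frac\alpha{2\pi}.$$
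We claim that
$$c\le c_*,\qquad\int_{-\infty}^0(c-1)\,dt=U^-,\qquad\int_{-\infty}^0\big(|c'|+\epsilon\big)\,dt\le C\Lambda .\tag{13}$$
The bounds on $c$ and $c'$ are immediate. The middle identity holds because $\phi-t-u$ is harmonic on the disc, so that $\bar u'=c-1$.

To bound $\epsilon$, reflect $\phi$ evenly across $t=0$. Then $-\Delta\phi$ is a measure of total variation $2\Lambda$ on $\mathbb R\times\mathbb S^1$, and $\phi-\bar\phi$ is bounded. Comparing Fourier coefficients in $\theta$ gives
$$\phi-\bar\phi=\mathcal G*(-\Delta\phi),\qquad\mathcal G(t,\theta)=-\frac1{2\pi}\log\big|1-e^{-|t|+i\theta}\big| .$$
Since $\nabla\mathcal G\in L^1(\mathbb R\times\mathbb S^1)$, this proves (13).

Now let $e_1=e^{-\phi}f_t$ and $e_2=e^{-\phi}f_\theta$. Let $P$ and $Q$ be the normal components of $e^{-\phi}f_{t\theta}$ and $e^{-\phi}f_{\theta\theta}$. Then
$$\partial_\theta e_1=\phi_te_2+P,\qquad\partial_te_2=\phi_\theta e_1+P,\qquad\partial_\theta e_2=-\phi_te_1+Q,\tag{14}$$
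and
$$E\ge2\pi\int_{-\infty}^0\big(\|Q\|^2+2\|P\|^2\big)\,dt .\tag{15}$$

### 5.2. The coefficient $\Sigma(\alpha)$

We may assume $\alpha<2\pi$, so that $c_*<2$. Then
$$\Sigma:=\Sigma(\alpha)=\frac{2\pi(c_*+1)(4-c_*^2)}{c_*^2}\in(0,12\pi).$$
The function
$$\beta(c)=c^2\Big(1+\frac{\Sigma}{2\pi(c+1)}\Big)$$
is increasing for $c>0$, and $\beta(c_*)=4$.

Let $b=\overline{e_2}$, and let $v$ be the mean-zero primitive in $\theta$ of $e_2-b$. Then $|v|\le C$ and $\|v_\theta\|^2=1-|b|^2$. Write $v=\sum_{n\ge1}v_n$, where $v_n$ contains the frequencies $\pm n$.

Consider a time at which $c\ge\frac12$. Set $Z=4v-3v_1$ and $Y=ce_1-Z$, so that $|Y|\le C$. By (14), $\langle\partial_\theta e_2,e_1\rangle=-c$, and
$$\begin{aligned}\|Q\|^2&\ge2\langle Q,Y\rangle-\|Y\|^2\\&\ge-c^2+2\langle v_\theta,Z_\theta\rangle-\|Z\|^2-C\epsilon\\&=-c^2+\|v_1\|^2+\sum_{n\ge2}(8n^2-16)\|v_n\|^2-C\epsilon .\end{aligned}$$
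For $n\ge2$ and $\beta=\beta(c)\le4$,
$$8n^2-16-\big((1+\beta)n^2-\beta\big)=3(n^2-4)+(4-\beta)(n^2-1)\ge0 .$$
Therefore
$$\|Q\|^2\ge-c^2+(1+\beta)(1-|b|^2)-\beta\|v\|^2-C\epsilon .\tag{16}$$

Next we control $b$ and $v$ through their evolution in $t$. The first two equations in (14) give
$$\partial_te_2=\partial_\theta e_1-ce_2+w,\qquad\overline{|w|}=\epsilon .$$
Taking means and primitives yields $b'=-cb+O(\epsilon)$ and $v_t=e_1-\overline{e_1}-cv+O(\epsilon)$, uniformly in $\theta$. Thus
$$(|b|^2)'\le-2c|b|^2+C\epsilon,$$
$$(\|v\|^2)'\le2\|v\|-2c\|v\|^2+C\epsilon\le\frac1c-c\|v\|^2+C\epsilon .$$
Insert these into (16), and use
$$1-c^2+\beta-\frac{\beta}{c^2}=(c^2-1)\Big(\frac\beta{c^2}-1\Big)=\frac\Sigma{2\pi}(c-1).$$
The result is
$$\|Q\|^2\ge\frac\Sigma{2\pi}(c-1)+\frac\beta c\,(\|v\|^2)'+\frac{1+\beta}{2c}\,(|b|^2)'-C\epsilon .\tag{17}$$

Let $\zeta(c)$ equal $0$ for $c\le\frac12$, equal $1$ for $c\ge1$, and be linear in between. Then $\zeta(c)(c-1)\ge c-1$. Multiply (17) by $\zeta(c)$ and integrate in $t$.

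The coefficients $\zeta\beta/c$ and $\zeta(1+\beta)/(2c)$ are bounded Lipschitz functions of $c\le c_*$, with absolute bounds. The quantities $\|v\|$ and $|b|$ are also bounded. After integration by parts, the two derivative terms are therefore at most $C(1+\int|c'|\,dt)$ in absolute value. By (13) and (15),
$$E\ge\Sigma(\alpha)\,U^--C\Lambda .$$

### 5.3. The coefficient $\frac{11}{10}(4\pi-\alpha)$ in $\mathbb R^3$

We claim that, whenever $1\le c\le3$,
$$\|Q\|^2+2\|P\|^2\ge\tfrac{11}{10}(c-1)(3-c)-C\epsilon .\tag{18}$$
Given (18), the left side is at least $\frac{11}{10}(3-c_*)(c-1)-C\epsilon$ at all times, trivially so when $c<1$. Since $2\pi(3-c_*)=4\pi-\alpha$, (13) and (15) then complete the proof of (4).

To prove (18), fix $t$ and apply (6) to the loop $(e_1,e_2,N)$. Here
$$\omega=-\phi_t,\qquad|q|^2=|P|^2+|Q|^2,\qquad|\operatorname{Re}q|=|P| .$$
The loop differs by one full turn from a frame defined on the whole disc, so $\psi$ is antiperiodic.

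Let $\chi(\theta)=\int_0^\theta(\phi_t-c)\,d\theta'$. This function is periodic, and $|\chi|\le2\pi\epsilon$. Put
$$\tilde q=e^{i\chi}q,\qquad\tilde\psi=e^{i\chi/2}\psi=\sum_{n\text{ odd}}\psi_ne^{-in\theta/2}.$$
By (6), $2i\tilde\psi'=c\tilde\psi+iqe^{i\chi/2}\psi^\perp$. Hence
$$\sum|\psi_n|^2=1,\qquad\sum n|\psi_n|^2=c,\qquad\sum n^2|\psi_n|^2=c^2+\|q\|^2 .$$
Consequently,
$$\delta:=\|q\|^2-(c-1)(3-c)=\sum(n-1)(n-3)|\psi_n|^2 ,$$
a sum of nonnegative terms. If $\delta>1$, then (18) is clear, because $(c-1)(3-c)\le1$. So assume $\delta\le1$. Then $\|q\|^2\le2$.

Let $T=2i\partial_\theta-2$, and split $\tilde\psi=\psi_++\psi_-$ according to the sign of $n$. We have
$$\|T\psi_+\|^2\le1+\delta\le2,\qquad\|T\psi_-\|^2\le\tfrac98\delta,\qquad\|\psi_-\|_\infty^2\le\delta\sum_{j\ge1}\frac1{4j(j+1)}=\frac\delta4 .$$
Moreover,
$$i\tilde q=\det(\tilde\psi,T\tilde\psi)=\det(\psi_+,T\psi_+)+\det(\psi_-,T\psi_+)+\det(\tilde\psi,T\psi_-).$$
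The first term on the right contains only the modes $e^{-ik\theta}$ with $k\ge1$. Let $x$ be the norm of the projection of $\tilde q$ onto these modes, and let $y$ be the norm of the remainder. Then $x^2+y^2=\|q\|^2$, and
$$y\le\sqrt{\delta/2}+\sqrt{9\delta/8}\le2\sqrt\delta .$$
Pairing opposite frequencies gives $\|\operatorname{Re}\tilde q\|^2\ge\frac12(x-y)^2$. Since $|\chi|\le2\pi\epsilon$ and $\|q\|^2\le2$, it follows that
$$\delta+\|P\|^2\ge\tfrac14y^2+\tfrac12(x-y)^2-C\epsilon\ge\tfrac1{10}(x^2+y^2)-C\epsilon\ge\tfrac1{10}(c-1)(3-c)-C\epsilon .$$
Finally, $\|Q\|^2+2\|P\|^2=(c-1)(3-c)+\delta+\|P\|^2$. This proves (18).

### 5.4. Optimality

Let $\rho(r)=\sqrt{1+r^2}-1$ and $\tau>0$. Take $h(\theta)=\cos2\theta$ if $d=3$, and $h(\theta)=e^{2i\theta}$ if $d\ge4$. Consider the smooth graph
$$f(r,\theta)=\big(re^{i\theta},\ \tau\rho(r)h(\theta)\big),\qquad r\le R .$$
We have $f_{rr}=\tau\rho''\,(0,h)$ and $f_{\theta\theta}+rf_r=\tau(r\rho'-4\rho)\,(0,h)$. Since $\rho''>0$ and $r\rho'\le2\rho$, the normal parts of $f_{rr}$ and $f_{\theta\theta}$ have nonpositive inner product. The Gauss equation gives $K\le0$.

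As $r\to\infty$, the surface approaches the cone $r(e^{i\theta},\tau h)$, with relative error $O(1/r)$ in the scale-invariant $C^2$ norm. Let $\gamma$ be the intersection of this cone with the unit sphere. Write $L$ for its length and $\kappa$ for its geodesic curvature in the sphere. As $R\to\infty$,
$$E=\log R\int_\gamma|\kappa|^2\,ds+O(1),\qquad\Lambda=O(1),\qquad A\uparrow\alpha:=L-2\pi,$$
where the last statement follows from Gauss–Bonnet.

The test function $\varphi=\min\{\log R,\log^+(R/|f|)\}$ vanishes on the boundary and satisfies
$$\int|d\varphi|_g^2\,dS=L\log R+O(1),\qquad-\int\varphi K\,dS=(\alpha+o(1))\log R .$$
Thus $D\ge(\alpha^2/L+o(1))\log R$. Any number that can replace $\Sigma_d(\alpha)$ in (5) is therefore at most
$$\frac L\alpha\int_\gamma|\kappa|^2\,ds .\tag{19}$$

For $d\ge4$, the curve $\gamma$ has constant speed $c$, where $c^2=(1+4\tau^2)/(1+\tau^2)$. So $\alpha=2\pi(c-1)$ takes every value in $(0,2\pi)$. Also $|\gamma_{\theta\theta}|^2=5c^2-4$, which gives $|\kappa|^2=(c^2-1)(4-c^2)/c^4$. Then (19) equals $2\pi(c+1)(4-c^2)/c^2=\Sigma(\alpha)$.

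For $d=3$, the latitude of $\gamma$ is $\tau\cos2\theta+O(\tau^3)$. Hence $\alpha=\frac32\pi\tau^2+O(\tau^4)$ and $\int_\gamma|\kappa|^2\,ds=9\pi\tau^2+O(\tau^4)$. So (19) tends to $12\pi$ as $\tau\to0$. Since also $\Sigma_3(\alpha)\to12\pi$, the proof is complete. $\square$
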